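# The Complexity of the Lattice-Based Modal μ-Calculus via Infinitary Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete cut-free infinitary calculus for the modal μ-calculus over arbitrary complete lattices. We use it to determine the complexity of validity for every finite set of diamonds and boxes. Validity is NP-complete without modalities, and PSPACE-complete with one diamond, one box, or one of each. With two diamonds or two boxes it is equivalent to truth in fixed point arithmetic, so it has no recursive axiomatization. As soon as there is a modality, the finite model property fails and no finite set of axioms makes Kozen's system complete. This answers questions of Ding, Manoorkar, Panettiere, Tzimoulis and Wang.

## 1 Introduction

*Lattice-based modal logic* is positive modal logic without the distributive law. Its formulas denote elements of a complete lattice, such as the concept lattice of a formal context. Diamonds preserve joins and boxes preserve meets. Every formula is monotone in its variables, so least and greatest fixed points can be added. The result is the *lattice-based modal μ-calculus* of Ding et al. [8].

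The classical μ-calculus is well understood. For any number of modalities it is decidable in exponential time [9] and has the finite model property [25], and Kozen's axiomatization [18] is complete [27]. Ding et al. work with one diamond and one box. They leave open whether their logic has the finite model property, what a proof system for it should be, and whether it has an axiomatization like Kozen's. To our knowledge, its decidability was also unknown.

We give a complete proof system, refute the finite model property, and show that no finite axiomatic extension of Kozen's system is complete. We also show that their logic is decidable, and that one further modality takes it outside $\Pi^1_1\cup\Sigma^1_1$.

**An Infinitary Calculus.** Our sequents have one formula on each side and a word of pending modalities between them. The left formula appends diamonds to this word, and the right formula removes them from the other end. The word is therefore a queue. Without distributivity, suitable lattice polynomials force the two formulas to advance in step. Together they then act as the finite control of a queue machine.

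**Contributions.** We prove the calculus sound and complete (Section 4). We encode games on queue machines as sequents (Sections 5 and 6) and obtain matching upper and lower bounds for every signature (Section 7). In particular, the word problem for free μ-lattices is NP-complete, and the fixed point extension of the full nonassociative Lambek calculus is not recursively axiomatizable over complete algebras. Section 8 treats finite models and Kozen's system.

**Other Related Work.** The closest work is Santocanale's [23]. Without modalities, he characterizes the order of free μ-lattices by a finite game, proves it decidable, and shows that it agrees with validity in complete lattices. Our calculus extends his game. The validity condition is that of Fortier and Santocanale [11], which we state for arbitrary infinite derivations as Derakhshan and Pfenning do [7]. The modal rules are those of display calculi for lattice-based logics [15]. Our completeness proof combines refutation games [21] with polarities in the style of residuated frames [12].

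Undecidability is known for fixed points together with an associative product [5, 6], and for consequence from hypotheses in the full nonassociative Lambek calculus [4]. Here there is neither a product nor a hypothesis. A queue between two recursive terms also underlies the undecidability of asynchronous session subtyping [1, 19], where synchronization is part of the language. That lattice polynomials can imitate arbitrary monotone maps is familiar from Goldstern [13]. Prakash [22] uses games with two parity conditions to show that simulation between parity automata is NP-hard.

## 2 Lattice-based modal logic with fixed points

A *signature* consists of disjoint finite sets $\mathcal D$ and $\mathcal B$ of diamond and box labels. Put $\Sigma=\mathcal D\cup\mathcal B$. Formulas are given by

$$A::=p\mid x\mid \textstyle\bigvee(A_1,\dots,A_n)\mid\bigwedge(A_1,\dots,A_n)\mid\Diamond_aA\mid\Box_bA\mid\mu x.A\mid\nu x.A,$$

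where $p$ is an atom, $x$ is a variable, $a\in\mathcal D$, $b\in\mathcal B$ and $n\ge0$. The $n$-ary connectives are interdefinable with $\bot,\top,\vee,\wedge$ at linear cost.

A *model* consists of a complete lattice, a value for each atom, maps $\Diamond_a$ that preserve all joins, and maps $\Box_b$ that preserve all meets. We write $[\![A]\!]\rho$ for the value of $A$ under an assignment $\rho$ to its variables. Up to isomorphism, these are the algebras of the polarity-based models of [8]. Indeed, a model on $L$ arises from the polarity $(L,L,\le)$ with the relations $g\le\Box m$ and $\Diamond g\le m$.

Each $c\in\Sigma$ determines an adjoint pair $F_c\dashv G_c$, where $F_a=\Diamond_a$ and $G_b=\Box_b$. For a word $\gamma=c_1\cdots c_n$, put $F_\gamma=F_{c_1}\circ\cdots\circ F_{c_n}$.

We work with *nodes*, that is, occurrences of subformulas in a closed formula whose bound variables are named apart. The *successors* of a node are its immediate subformulas, except that the successor of a variable is the body of its binder. The value $[\![A]\!]$ of a node is computed by giving each variable the value of its binder, outermost first. Thus a binder, its variable and its body have the same value.

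Consider an infinite path of successors and a recurring node of least depth. The path eventually stays in the subtree of that node, which must be the body of the binder of a recurring variable. This variable is the outermost recurring one, and we call it *dominant*. The path is a *μ-path* or a *ν-path* according to its binder.

A *sequent* $A\vdash_\gamma B$ consists of two nodes and a word $\gamma\in\Sigma^*$. It is *true* in a model if $F_\gamma[\![A]\!]\le[\![B]\!]$, and *valid* if it is true in all models. It is *closed* if $A$ and $B$ are closed formulas. The *validity problem* concerns closed sequents with $\gamma=\varepsilon$.

$$\frac{}{p\vdash_\varepsilon p}\,\mathrm{Id}\qquad
\frac{A'\vdash_\gamma B}{A\vdash_\gamma B}\,\mathrm{fix}L\qquad
\frac{A\vdash_\gamma B'}{A\vdash_\gamma B}\,\mathrm{fix}R$$

$$\frac{A_i\vdash_\gamma B\quad(\text{all }i)}{\bigvee(A_1,\dots,A_n)\vdash_\gamma B}\,{\vee}L\qquad
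\frac{A\vdash_\gamma B_i}{A\vdash_\gamma\bigvee(B_1,\dots,B_n)}\,{\vee}R$$

$$\frac{A_i\vdash_\gamma B}{\bigwedge(A_1,\dots,A_n)\vdash_\gamma B}\,{\wedge}L\qquad
\frac{A\vdash_\gamma B_i\quad(\text{all }i)}{A\vdash_\gamma\bigwedge(B_1,\dots,B_n)}\,{\wedge}R$$

$$\frac{A\vdash_{\gamma a}B}{\Diamond_aA\vdash_\gamma B}\,\Diamond L\qquad
\frac{A\vdash_\gamma B}{A\vdash_{a\gamma}\Diamond_aB}\,\Diamond R\qquad
\frac{A\vdash_\gamma B}{\Box_bA\vdash_{\gamma b}B}\,\Box L\qquad
\frac{A\vdash_{b\gamma}B}{A\vdash_\gamma\Box_bB}\,\Box R$$

**Figure 1.** The infinitary calculus. In the fix rules, the principal node is a binder or a variable, and the primed node is its successor.

Every rule in Figure 1 preserves truth in each model. A *pre-proof* is a possibly infinite tree built from these rules.

Reversing the lattice order gives a *duality*. It exchanges the two sides of a sequent, joins with meets, $\mu$ with $\nu$, and diamonds with boxes, and it reverses $\gamma$. It preserves validity and maps rules to rules.

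## 3 An example – a queue of diamonds

For an atom $p$, define

$$p^*=\mu z.\textstyle\bigvee\big(p,\ (\Diamond_az)_{a\in\mathcal D}\big).$$

We build a pre-proof of $p^*\vdash_wp^*$ for every $w\in\mathcal D^*$, writing $p^*$ also for the variable $z$.

If $w=aw'$, unfold the right side, select $\Diamond_az$, and apply $\Diamond R$. This leaves $p^*\vdash_{w'}p^*$.

If $w=\varepsilon$, unfold the left side and apply ${\vee}L$. The premise $p\vdash_\varepsilon p^*$ has a finite derivation. Each other premise leads by $\Diamond L$ to some $p^*\vdash_ap^*$, where we repeat the construction.

Every infinite branch unfolds the left least fixed point infinitely often, so the derivation is an argument by infinite descent. If the left binder were $\nu$, the same tree would still be a pre-proof. For $\mathcal D\neq\emptyset$, however, its conclusion would fail in the two-element lattice with $p=0$ and identity modalities.

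## 4 A validity condition on infinite derivations

Along a branch, the left rules follow a path of successors in the left formula. We call this path the *left trace*. The *right trace* is defined likewise. Either trace may be finite.

**Definition 1 (Validity condition).** A pre-proof is a *proof* if, on every infinite branch, the left trace is a μ-path or the right trace is a ν-path.

The derivations of $p^*\vdash_w p^*$ in Section 3 are proofs.

**Theorem 2.** *Every sequent occurring in a proof is valid. Every closed sequent without a proof is false in some model, which can be taken finite if $\Sigma=\emptyset$.*

*Proof.* Soundness is an ordinal descent argument, given in Appendix A.1. For completeness we use the *proof game*. At a sequent, Prover chooses a rule instance with that conclusion, and Refuter chooses one of its premises. A player who cannot move loses. Prover wins an infinite play if it satisfies Definition 1. Proofs are exactly her winning strategies. Appendix A.2 turns a winning strategy for Refuter into a countermodel. ∎

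## 5 Queue games

**Definition 3.** A *queue game* over $\mathcal D$ consists of:

- a finite directed multigraph $(V,E)$ in which every vertex has an outgoing edge;
- an initial vertex $v_0$ and an owner, Eve or Adam, for each vertex;
- two colourings $\kappa,\lambda:V\to\{0,\dots,d\}$, with $d$ in unary;
- an instruction on each edge: $\mathsf{skip}$, $\mathsf{push}\,a$, $\mathsf{pop}\,a$ or $\mathsf{empty}$, where $a\in\mathcal D$.

A configuration is a pair $(v,w)\in V\times\mathcal D^*$, and play starts at $(v_0,\varepsilon)$. The owner of $v$ chooses an outgoing edge, and its instruction is executed. The instruction $\mathsf{push}\,a$ replaces $w$ by $wa$, the instruction $\mathsf{pop}\,a$ removes an initial $a$, and $\mathsf{empty}$ requires $w=\varepsilon$. If the instruction cannot be executed, Eve loses, whoever chose the edge.

Eve wins an infinite play if the greatest recurring colour is odd for at least one of $\kappa$ and $\lambda$.

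Let $\mathsf{LFP}(\mathbb N)$ be the set of sentences of first-order logic with least and greatest fixed points that are true in $(\mathbb N,+,\cdot)$. Well-foundedness of a computable tree is expressible in this logic, as is its negation. Hence $\mathsf{LFP}(\mathbb N)$ is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard.

**Lemma 4.** *Deciding whether Eve wins a queue game is NP-hard if $\mathcal D=\emptyset$, and PSPACE-hard if $|\mathcal D|=1$. If $|\mathcal D|\ge2$, then $\mathsf{LFP}(\mathbb N)$ many-one reduces to it.*

*Proof.* It is NP-hard to decide whether a player wins a disjunction of two parity conditions on a finite graph [3]. This is the first claim. In the other two cases we put $\lambda=0$.

Nonemptiness of alternating finite automata over a one-letter alphabet is PSPACE-complete (Holzer; see [16]). Given such an automaton, let Eve push any number of letters and then move to its initial state. At a state she may pop a letter and enter its transition formula. Eve resolves the disjunctions of that formula and Adam the conjunctions. At a final state she may instead take an $\mathsf{empty}$ edge to a sink of colour 1. All other vertices have colour 0. She wins exactly when some word is accepted.

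Finally, a fixed point sentence is true exactly when the verifier wins its model-checking game [14]. Over $\mathbb N$ this is a computable parity game with finitely many colours. In each move a player chooses a subformula or a natural number.

A machine with a two-letter queue simulates a Turing machine by rotating a block encoding of its tape. To read a letter, Eve chooses between two pop edges, of which only one is executable. We keep the current position of the model-checking game on this tape. A player chooses the number $n$ by running a loop $n$ times.

Shift the original colours so that they are at least 2 and the verifier's colours are odd, and visit a vertex of the appropriate colour once per simulated position. Give colour 1 to the choice vertices of Adam's loops and colour 0 to all other auxiliary vertices. A player who never finishes choosing a number then loses. Terminal positions lead to sinks of colour 1 or 0, according to their winner. So Eve wins exactly when the sentence is true. ∎

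## 6 Queue games as sequents

Fix a queue game $\mathcal G$. For each $k\in V\uplus E$ take four fresh atoms $p_k,q_k,r_k,s_k$, and put

$$k\langle X\rangle=\textstyle\bigvee(r_k^*,s_k^*,X),\qquad k[X]=\bigwedge(p_k^*,q_k^*,k\langle X\rangle).$$

If $k$ is an edge labelled $\mathsf{empty}$, we use $r_k$ in place of $r_k^*$. We call $k[X]$ a *gate* with *content* $X$.

**Lemma 5.** *Let $w\in\mathcal D^*$, with $w=\varepsilon$ if $k$ is labelled $\mathsf{empty}$. Then $k[X]\vdash_wk[Y]$ has a finite derivation from $X\vdash_wY$ and provable sequents. For elements $X,Y$ of any model, $F_wX\le Y$ implies $F_w(k[X])\le k[Y]$.*

*Proof.* Apply ${\wedge}R$ and select the matching conjunct on the left in each premise. In the third premise, apply ${\vee}L$ and select the matching disjuncts on the right. Apart from $X\vdash_w Y$, the remaining sequents are proved in Section 3 or are instances of Id. For the second claim, take $X$ and $Y$ to be fresh atoms. ∎

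For an edge $e$, let $\mathsf{push}_e$ be the prefix $\Diamond_a$ if $e$ is labelled $\mathsf{push}\,a$, and the empty prefix otherwise. Define $\mathsf{pop}_e$ in the same way from the label $\mathsf{pop}\,a$.

For a vertex $v$, consider the formulas $e[\mathsf{push}_e\,x_{\kappa(v)}]$, where $e$ leaves $v$. Let $O_v$ be their meet if Eve owns $v$, and their join if Adam does. Define

$$A_{\mathcal G}=\theta_dx_d\cdots\theta_0x_0.\ \bigwedge_{v\in V}v[O_v],$$

$$B_{\mathcal G}=\bar\theta_dy_d\cdots\bar\theta_0y_0.\ \bigvee_{e:u\to v}e\big[\mathsf{pop}_e\,v[y_{\lambda(v)}]\big].$$

Here $(\theta_i,\bar\theta_i)$ is $(\mu,\nu)$ for odd $i$ and $(\nu,\mu)$ for even $i$. The sequent associated with $\mathcal G$ is

$$S_{\mathcal G}:\qquad A_{\mathcal G}\vdash_\varepsilon v_0[B_{\mathcal G}].$$

It contains no boxes and is computable in polynomial time. While one side passes through its fixed point variables, the other side remembers the current vertex or edge.

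We must show that a proof cannot gain by advancing one side alone. For $K\in\{V,E\}$, let $\bar K$ be the other set. A *$K$-gate* is a gate $k[X]$ with $k\in K$. The *$K$-guarded* nodes of $S_{\mathcal G}$ are defined inductively:

- every $K$-gate is $K$-guarded;
- a node that is not a gate is $K$-guarded if it has a successor and all its successors are $K$-guarded.

By inspection, both sides of $S_{\mathcal G}$ are $V$-guarded, and the content of every $K$-gate is $\bar K$-guarded.

**Lemma 6 (Synchronization).** *Suppose that a proof of $S_{\mathcal G}$ contains $C\vdash_\gamma C'$, where $C$ is $K$-guarded and $C'$ is either $K$-guarded or of the form $j\langle Z\rangle$ with $j\in\bar K$. Follow the proof upwards, taking the third premise when ${\wedge}R$ is applied to a gate, and any premise otherwise. Then we reach a sequent*

$$k\langle X\rangle\vdash_\delta k\langle Y\rangle\qquad(k\in K)$$

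*in which each side has just entered the first $K$-gate on its trace. The rule applied there is ${\vee}L$. If $k$ is labelled $\mathsf{empty}$, then $\delta=\varepsilon$.*

*Proof.* For a set $T$ of atoms, the *test* $T$ is the two-element model with identity modalities in which exactly the atoms in $T$ are true. By Theorem 2, every sequent of the proof is true in every test. In a test, $p^*$ has the value of $p$. By induction, a $K$-guarded node is true if all $K$-gates are true, and false if they are all false.

*The right side must wait.* Suppose that the left node is $K$-guarded or of the form $k\langle X\rangle$ with $k\in K$. We claim that the right side can make neither of the following moves:

1. from $j\langle Z\rangle$ to its first or second disjunct;
2. from $h\langle Y\rangle$, with $h\in K$, to any of its disjuncts.

Let $T$ consist of all atoms with index in $K$, omitting at most one atom $r_h$ or $s_h$. All $K$-gates are true and all $\bar K$-gates are false, and the left node is true. The first two disjuncts of $j\langle Z\rangle$ are false. So is $Y$, which is $\bar K$-guarded. Either of the first two disjuncts of $h\langle Y\rangle$ is made false by omitting its atom. This proves the claim.

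While the left node is $K$-guarded, the right node is therefore $j\langle Z\rangle$, or $K$-guarded, or some $h\langle Y\rangle$ with $h\in K$. The right side makes only finitely many moves among these nodes, and no rule without premises applies. Hence the left side eventually reaches a $K$-gate $k[X]$ and applies ${\wedge}L$ to it.

*The left side must wait.* The new left node is $p_k^*$, $q_k^*$ or $k\langle X\rangle$. These are true in the tests $\{p_k\}$, $\{q_k\}$ and $\{s_k\}$, respectively. In a test with a single true atom, all gates and hence all guarded nodes are false. A node $i\langle W\rangle$ is then true only if that atom is $r_i$ or $s_i$. So the new left node must be $k\langle X\rangle$, and the right node must be $k\langle Y\rangle$ with the same $k$.

By the claim, the next rule is not a right rule, so it is ${\vee}L$.

If $k$ is labelled $\mathsf{empty}$, the first premise of this rule is $r_k\vdash_\delta k\langle Y\rangle$. Only ${\vee}R$ applies to it. The test $\{r_k\}$ shows that the next sequent is $r_k\vdash_\delta r_k$. Only Id can conclude this sequent, so $\delta=\varepsilon$. ∎

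**Theorem 7.** *Eve wins $\mathcal G$ if and only if $S_{\mathcal G}$ is valid.*

*Proof.* By Theorem 2 we may replace validity with provability.

Suppose that Eve has a winning strategy. Represent a configuration $(v,w)$ by a sequent $X\vdash_wv[Y]$, where $X$ is $A_{\mathcal G}$ or some $x_i$, and $Y$ is $B_{\mathcal G}$ or some $y_i$. We extend the derivation above this sequent as follows.

1. Unfold $X$, select $v[O_v]$, and use Lemma 5 to reach $O_v\vdash_wY$.
2. At Eve's vertices, select her edge by ${\wedge}L$. At Adam's, apply ${\vee}L$. Each resulting edge $e:v\to v'$ is executable, because the strategy is winning.
3. Unfold $Y$, select the disjunct for $e$, and use Lemma 5 to reach
$$\mathsf{push}_e\,x_{\kappa(v)}\vdash_w\mathsf{pop}_e\,v'[y_{\lambda(v')}].$$
4. If one of the two prefixes is a diamond, apply its rule. The resulting sequent represents the next configuration.

Repeating these steps gives a pre-proof. An infinite branch either enters one of the side proofs from Lemma 5 or follows a play $v_0v_1\cdots$ consistent with the strategy.

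In the second case, the variables on the left trace are $x_{\kappa(v_0)},x_{\kappa(v_1)},\dots$, and those on the right trace are $y_{\lambda(v_1)},y_{\lambda(v_2)},\dots$. On each side, the dominant variable has the greatest recurring index. So the branch satisfies Definition 1 exactly when Eve wins the play. The pre-proof is therefore a proof.

Conversely, take a proof of $S_{\mathcal G}$. Eve follows a branch of it, maintaining at configuration $(v,w)$ a sequent $O_v\vdash_wv\langle Y\rangle$. Lemma 6 with $K=V$, followed by the third premise of ${\vee}L$, establishes this invariant at the start.

At such a sequent, apply Lemma 6 with $K=E$. If Eve owns $v$, the proof determines an edge $e:v\to v'$, and she plays it. If Adam owns $v$, she uses his edge $e$ to choose the premise of ${\vee}L$ at $O_v$. No modal rule occurs in this stretch of the branch. If $e$ is labelled $\mathsf{empty}$, the lemma therefore gives $w=\varepsilon$. Taking the third premise of the final ${\vee}L$, she reaches

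$$\mathsf{push}_e\,x_{\kappa(v)}\vdash_w e\big\langle\mathsf{pop}_e\,v'[y_{\lambda(v')}]\big\rangle.$$

Now apply Lemma 6 with $K=V$. The first vertex gate on the right is that of $v'$, so she reaches $O_{v'}\vdash_{w'}v'\langle y_{\lambda(v')}\rangle$. Both sides have passed their prefixes, and at most one prefix is a diamond. Hence the instruction of $e$ is executable and turns $w$ into $w'$.

The play is thus infinite. Its branch has the traces described above and satisfies Definition 1, so Eve wins. ∎

## 7 The complexity of validity

**Theorem 8.** *For a fixed signature, let $m=\max(|\mathcal D|,|\mathcal B|)$. The validity problem is*

1. *NP-complete if $m=0$;*
2. *PSPACE-complete if $m=1$;*
3. *many-one equivalent to $\mathsf{LFP}(\mathbb N)$ if $m\ge2$.*

*In the last case the valid sequents are not recursively enumerable, and indeed form neither a $\Pi^1_1$ nor a $\Sigma^1_1$ set.*

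*Proof.* The lower bounds follow from Lemma 4, Theorem 7 and duality. For the upper bounds we solve the proof game. Its arena is finite if $m=0$, is generated by a one-counter machine if $m=1$, and is computable in general. The details are in Appendix A.3. ∎

An inequality holds in a free μ-lattice exactly when it holds in all complete lattices [23]. Thus the word problem for the free μ-lattice on countably many generators is NP-complete.

The complete algebras of the full nonassociative Lambek calculus are the complete lattices with a binary product that preserves all joins in each argument.

**Corollary 9.** *Validity of fixed point inequalities in these algebras is $\mathsf{LFP}(\mathbb N)$-hard, even without the divisions.*

*Proof.* In a sequent with two diamonds and no boxes, replace $\Diamond_iX$ by $q_i\cdot X$, where $q_1,q_2$ are fresh atoms. Valid sequents have valid translations.

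Conversely, if $L$ is a countermodel, then so is $L\times L$ with the diagonal valuation. Put $q_1=(\top,\bot)$ and $q_2=(\bot,\top)$, and define

$$x\cdot y=\bigvee\{\Diamond_iy: i\in\{1,2\},\ x\not\le q_{3-i}\}.$$

This product preserves all joins in each argument, and $q_i\cdot y=\Diamond_iy$. ∎

## 8 Finite models and Kozen's system

**Theorem 10.** *The finite model property holds if and only if $\Sigma=\emptyset$.*

*Proof.* Theorem 2 covers $\Sigma=\emptyset$. Otherwise we may assume by duality that there is a diamond $\Diamond=\Diamond_a$.

Consider a game with vertices $u=v_0$ and $v$, both owned by Eve. It has a loop $\mathsf{push}\,a$ at $u$, a $\mathsf{skip}$ edge from $u$ to $v$, and a loop $e$ labelled $\mathsf{pop}\,a$ at $v$. Put $d=1$, $\kappa=0$, $\lambda(u)=0$ and $\lambda(v)=1$. To win, Eve would have to pop forever from a finite queue. So $S_{\mathcal G}$ is invalid.

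Now fix a finite model, and let $A$ and $B$ be the values of $A_{\mathcal G}$ and $B_{\mathcal G}$. Let $B_0=\top,B_1,\dots$ be the approximants of the outer binder $\nu y_1$ of $B_{\mathcal G}$. Then

$$A\le v[e[A]],\qquad e[\Diamond\,v[B_n]]\le B_{n+1}.$$

We claim that $\Diamond^nA\le v[B_n]$ for all $n$. For $n=0$ this follows from monotonicity. If it holds for $n$, then $\Diamond^{n+1}A\le\Diamond\,v[B_n]$. Two applications of Lemma 5 give

$$\Diamond^{n+1}A\le\Diamond^{n+1}v[e[A]]\le v\big[e[\Diamond\,v[B_n]]\big]\le v[B_{n+1}].$$

By finiteness, $B_n=B$ for some $n$. So the sequent representing $(v,a^n)$ is true in the model. Eve can reach this configuration by finitely many moves of her own. Steps 1–4 in the proof of Theorem 7 therefore give a finite derivation of $S_{\mathcal G}$ from true sequents. Hence $S_{\mathcal G}$ is true in every finite model. ∎

By *Kozen's system* we mean the basic logic of [8] extended with the fixed point principles of [18]. It consists of:

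- the axioms and rules of bounded lattices, transitivity and uniform substitution;
- monotonicity of the modalities;
- the axioms $\Diamond_a\bot\vdash\bot$ and $\Diamond_a(p\vee q)\vdash\Diamond_ap\vee\Diamond_aq$;
- the axiom $A[\mu x.A/x]\vdash\mu x.A$, and the rule from $A[C/x]\vdash C$ to $\mu x.A\vdash C$;
- the duals of these axioms and rules.

**Theorem 11.** *Let $\Sigma\ne\emptyset$ and $n\ge2$. Kozen's system remains incomplete when all valid sequents with fewer than $n$ atoms are added as axioms.*

*Proof.* The system is sound for complete lattices whose operators preserve only *finite* joins and meets. Appendix A.4 constructs such a lattice that refutes a valid sequent, although any set of fewer than $n$ of its elements lies in a finite submodel. ∎

## 9 Conclusion

One calculus is complete for the lattice-based μ-calculus in every signature, and it yields the exact complexity of validity in each. The logic of [8], with one diamond and one box, is the largest decidable member of the family.

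Theorem 8 excludes every recursive axiomatization for larger signatures. For the decidable modal signatures, Theorem 11 excludes finitely many extra axioms but does not exclude new rule schemes. We leave open whether a rule such as Scott induction gives a complete finitary calculus there.

## A Appendix

### A.1 Soundness

We use ordinal annotations as in [25]. For a monotone map $f$, put $f^\alpha=\bigvee_{\beta<\alpha}f(f^\beta)$. For large $\alpha$ this is the least fixed point. Greatest fixed points have dual approximants.

Suppose that a sequent in a proof is false in some model. Starting there, we construct a branch together with assignments $\rho,\rho'$ such that each sequent $A\vdash_\gamma B$ on it satisfies

$$F_\gamma([\![A]\!]\rho)\not\le[\![B]\!]\rho'.$$

Each variable in scope has a monotone map $f$, defined by the body of its binder and the values of the outer variables. A left μ-variable or right ν-variable carries an ordinal and is assigned the corresponding approximant of $f$. Every other variable is assigned the exact fixed point. Initially all ordinals are large enough to give the exact fixed points.

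At a lattice or modal rule, some premise preserves the displayed condition. In particular, we never meet a rule without premises. Unfolding a left ν or a right μ changes no value.

At a left μ-variable the value is $f^\alpha$, where $\alpha$ is its ordinal. At its binder the same holds for a sufficiently large $\alpha$. Since $F_\gamma$ preserves all joins, some $\beta<\alpha$ satisfies $F_\gamma(f(f^\beta))\not\le[\![B]\!]\rho'$. We pass to the body and give the variable the ordinal $\beta$. A right ν is treated dually.

The branch is infinite. If its left trace is a μ-path, it eventually stays in the body of the dominant variable. From then on, the ordinal of that variable never increases and decreases infinitely often, which is impossible. Dually, the right trace is not a ν-path. This contradicts Definition 1. ∎

### A.2 Completeness

We first show how local inequalities bound the value of a formula from below.

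**Lemma 12.** *Let $(l_s)_{s\in S}$ be elements of a model, and let $(A_s)_{s\in S}$ be nodes of a closed formula $A$. Let $\Rightarrow$ be a relation on $S$ such that $s\Rightarrow s'$ implies that $A_{s'}$ is a successor of $A_s$. Assume that no infinite $\Rightarrow$-sequence follows a μ-path. Put*

$$m_s(C)=\bigvee\{l_{s'}:s\Rightarrow s',\ A_{s'}=C\}.$$

*Suppose that:*

- *$l_s\le[\![p]\!]$ whenever $A_s$ is an atom $p$;*
- *$l_s\le o(m_s(C_1),\dots,m_s(C_n))$ whenever $A_s=o(C_1,\dots,C_n)$ for a lattice or modal connective $o$;*
- *$l_s\le m_s(C)$ whenever $A_s$ is a binder or variable with successor $C$.*

*Then $l_s\le[\![A]\!]$ whenever $A_s$ is the root.*

*Proof.* Call $t$ an *exit* of $s$ if $A_t$ is a variable free in $A_s$, and $t$ is reached from $s$ by zero or more $\Rightarrow$-steps within the subtree of $A_s$. We prove by induction on the formula $A_s$ that

> if $l_t\le\rho(A_t)$ for all exits $t$ of $s$, then $l_s\le[\![A_s]\!]\rho$.

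This suffices, because the root has no free variables.

The atomic case is a hypothesis. If $A_s$ is a variable, then $s$ is its own exit. For a connective, the exits of each $\Rightarrow$-successor are exits of $s$, and we use monotonicity.

Let $A_s=\theta x.C$ and $f(z)=[\![C]\!]\rho[x:=z]$. Let $T$ consist of the $t$ with $A_t=C$ that are reached from $s$ within the subtree of $A_s$. Then $l_s\le\bigvee_{t\in T}l_t$.

An exit $u$ of $t\in T$ is either an exit of $s$ or has $A_u=x$. In the second case every $t'$ with $u\Rightarrow t'$ lies in $T$, and we write $t'\prec t$. The element $l_u$ is below the join of these $l_{t'}$. The induction hypothesis therefore gives, for all $z$,

$$\text{if } l_{t'}\le z\text{ for all }t'\prec t,\text{ then } l_t\le f(z).$$

If $\theta=\nu$, take $z=\bigvee_{t\in T}l_t$. Then $z\le f(z)$, so $z\le\nu f$.

If $\theta=\mu$, then $\prec$ is well founded, since an infinite descending chain would give a path with dominant variable $x$. Induction along $\prec$, with $z=\mu f$, gives $l_t\le\mu f$ for all $t\in T$. ∎

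Now suppose that the closed sequent $A\vdash_{\gamma_0}B$ has no proof. The winning condition of the proof game is Borel, so Refuter has a winning strategy [20].

View this strategy as a graph with a set $S$ of states, each labelled by a sequent $A_s\vdash_{\gamma_s}B_s$. For every rule instance concluding this sequent, one edge leads from $s$ to a state labelled by Refuter's chosen premise. No rule without premises applies at any state, and no infinite path satisfies Definition 1. If $\Sigma=\emptyset$, the arena is finite and the winning condition is ω-regular. Finite memory then suffices [2], so we take $S$ finite.

**The lattice.** Write $s\,N_\gamma\,t$ if some state $u$ with $\gamma_u=\gamma$ is reachable from $s$ by right rules alone and from $t$ by left rules alone. Zero steps are allowed. Such a *witness* $u$ has the sequent $A_s\vdash_\gamma B_t$.

For $\beta\in\Sigma^*$ and $t\in S$, put

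$$[\beta,t]=\{(\alpha,s)\in\Sigma^*\times S:\ \text{not } s\,N_{\beta\alpha}\,t\}.$$

Let $L$ be the complete lattice of all intersections of these sets, ordered by inclusion. It is finite if $\Sigma=\emptyset$. Write $\langle\alpha,s\rangle$ for the least member of $L$ containing $(\alpha,s)$.

Define $G_c(Z)=\{(\alpha,s):(c\alpha,s)\in Z\}$. This map preserves intersections and sends $[\beta,t]$ to $[\beta c,t]$. It therefore acts on $L$ and has a left adjoint $F_c$ there. By adjunction, $F_c\langle\alpha,s\rangle=\langle c\alpha,s\rangle$. Interpret $\Diamond_a$ as $F_a$ and $\Box_b$ as $G_b$.

Put $l_s=\langle\varepsilon,s\rangle$ and $r_t=[\varepsilon,t]$. Then

$$F_\gamma l_s\not\le r_t\iff s\,N_\gamma\,t.\tag{1}$$

Every element of $L$ is a meet of sets $[\gamma,t]$, and $Z\le[\gamma,t]$ means $F_\gamma Z\le r_t$. Every element is also a join of elements $F_\gamma l_s$. Hence each of the following conditions implies $Z\le Z'$:

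$$\text{for all }\gamma,t:\quad F_\gamma Z\not\le r_t\ \text{ implies }\ F_\gamma Z'\not\le r_t;\tag{2}$$

$$\text{for all }\gamma,s:\quad F_\gamma l_s\not\le Z'\ \text{ implies }\ F_\gamma l_s\not\le Z.\tag{3}$$

Interpret each atom by $[\![p]\!]=\bigvee\{l_s:A_s\text{ is an occurrence of }p\}$.

**The left formula.** Let $s\Rightarrow s'$ mean that $s'$ is reached from $s$ by zero or more right rules followed by one left rule. An infinite $\Rightarrow$-sequence follows the left trace of a path in $S$, so it does not follow a μ-path.

Suppose that $u$ witnesses $s\,N_\gamma\,t$ and that a left rule leads from $u$ to $s'$. Then $s\Rightarrow s'$, and $s'$ itself witnesses $s'\,N_{\gamma_{s'}}\,t$. By (1),

$$F_{\gamma_{s'}}\,m_s(A_{s'})\not\le r_t.\tag{4}$$

We check the hypotheses of Lemma 12 using (1), (2) and (4). The atomic case holds by definition.

- **Joins.** If $F_\gamma l_s\not\le r_t$, apply ${\vee}L$ at a witness. Refuter chooses some disjunct $C_i$, so $F_\gamma m_s(C_i)\not\le r_t$. Hence $l_s\le\bigvee_i m_s(C_i)$. For an empty join there is no witness, and $l_s=\bot$.
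- **Meets, binders and variables.** For each successor $C$, the left rule leading to $C$ applies at every witness and leaves the word unchanged. Hence $l_s\le m_s(C)$.
- **$A_s=\Diamond_aC$.** If $F_\gamma l_s\not\le r_t$, the rule $\Diamond L$ gives $F_\gamma F_am_s(C)\not\le r_t$. Hence $l_s\le\Diamond_am_s(C)$.
- **$A_s=\Box_bC$.** If $F_\gamma F_bl_s\not\le r_t$, a witness has the word $\gamma b$. The rule $\Box L$ applies and gives $F_\gamma m_s(C)\not\le r_t$. Hence $F_bl_s\le m_s(C)$, that is, $l_s\le\Box_bm_s(C)$.

For the initial state $s_0$, Lemma 12 gives $l_{s_0}\le[\![A]\!]$.

**The right formula.** If $B_t$ is an atom $p$, then $[\![p]\!]\le r_t$. Otherwise (1) would give a witness labelled $p\vdash_\varepsilon p$, where Id applies.

The other cases are dual to those above, with (3) in place of (2). They use the relation given by left rules followed by one right rule, and meets of the elements $r_{t'}$ in place of joins of the elements $l_{s'}$. The dual of Lemma 12 gives $[\![B]\!]\le r_{s_0}$.

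Finally, $s_0$ witnesses $s_0\,N_{\gamma_0}\,s_0$. By (1), $F_{\gamma_0}l_{s_0}\not\le r_{s_0}$, and therefore $F_{\gamma_0}[\![A]\!]\not\le[\![B]\!]$. ∎

### A.3 The upper bounds

Number the variables of each formula by positive integers so that outer variables have larger numbers. Use odd numbers exactly for left μ-variables and right ν-variables. Give each move of the proof game a left and a right colour: the number of the variable it unfolds on that side, or 0 if there is none.

Prover wins an infinite play exactly when the greatest recurring colour on at least one side is odd. This is a Rabin condition with linearly many pairs.

**No modalities.** The arena has polynomial size. Deciding whether the Rabin player wins a finite game is in NP [9].

**At most one diamond $a$ and one box $b$.** Every word reachable from $\varepsilon$ has the form $b^ia^j$. If $i,j>0$, none of Id, $\Diamond R$ and $\Box L$ can ever apply again, so the word can be replaced by a single control flag. Every other reachable word is a power of one letter.

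The game is therefore played on $Q\times\mathbb N$, where $Q$ has polynomial size. Moves change the counter by at most one and inspect it only by a zero test.

On a countable arena, a player who wins with a Rabin objective has a positional winning strategy [17]. Encode a positional strategy of Prover as an ω-word whose $i$-th block of $|Q|$ letters lists her choices at counter value $i$. Mark the first block.

A nondeterministic two-way Büchi automaton of polynomial size recognizes the words that fail to encode a winning strategy. It accepts ill-formed words. On other words it follows a play, keeping its head in the block for the current counter value and guessing Refuter's moves. It accepts if Prover has no legal prescribed move, or if the play is infinite and violates both parity conditions. For the latter, it guesses an even colour for each side and a time after which no larger colour occurs on that side. It then checks that both guessed colours recur.

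Prover wins exactly when the dual automaton accepts some word. Nonemptiness of two-way alternating parity automata on ω-words is in PSPACE ([24]; see also [26]). This gives the bound.

**Arbitrary signatures.** Take the product of the proof game with a deterministic parity automaton for its winning condition. The result is a computable parity game with finitely many colours. The winning region of such a game is defined by a fixed point formula over its moves, owners and colours [10]. These relations are computable uniformly in the sequent, and hence effectively definable in $(\mathbb N,+,\cdot)$. We obtain a fixed point sentence that is true exactly when Prover wins. ∎

### A.4 Incompleteness of Kozen's system

By duality, assume that there is a diamond $\Diamond=\Diamond_a$. For $k\in\mathbb Z_n$, put

$$h_k(x)=p_{k+1}^*\wedge(q_k^*\vee x),\qquad H=\mu x.\,h_{n-1}(\cdots h_0(x)\cdots).$$

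In every model, the set $\{z:\Diamond z\le z\}$ contains all starred atoms and is closed under all joins and meets. It therefore contains every approximant of $H$. So $\Diamond H\vdash_\varepsilon H$ is valid.

**The lattice.** Let $C$ be the chain $0<1<\cdots<\omega<\infty$. Let $g:C\to C$ add one to finite elements and fix $\omega$ and $\infty$. Let $\delta:C\to C$ send $\omega$ to $\infty$ and fix everything else. These monotone maps commute.

Let $M_n$ be the lattice consisting of the antichain $\mathbb Z_n$ together with a bottom and a top. Define $L_n\subseteq C^{\mathbb Z_n}\times M_n$ to consist of the pairs $(c,f)$ such that:

- if $f=k\in\mathbb Z_n$, then $c_{k+1}\ge g(c_k)$;
- if $f=\top$, then every coordinate of $c$ is $\infty$.

We call $f$ the *flag*. The set $L_n$ is closed under all coordinatewise meets, so it is a complete lattice.

A binary join is obtained from the coordinatewise join by one correction. If the flag is $k\in\mathbb Z_n$, replace $c_{k+1}$ by $\max(c_{k+1},g(c_k))$. If the flag is $\top$, take the top element.

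Let $\Diamond$ apply $\delta$ to every coordinate of $c$ and keep the flag. Since $\delta$ commutes with $g$ and with $\max$, and fixes $0$ and $\infty$, this is a map on $L_n$ that preserves finite joins. Interpret all other modalities as the identity. Kozen's system is sound for truth in $L_n$ under all valuations.

**The added axioms hold.** Take fewer than $n$ elements of $L_n$. Some $j\in\mathbb Z_n$ is not the flag of any of them. Going around $\mathbb Z_n$ from $j+1$, choose finite sets $C_k\subseteq C$ such that:

- $C_k$ contains $0,\omega,\infty$ and the $k$-th coordinates of the given elements;
- $g(C_k)\subseteq C_{k+1}$ whenever $k\ne j$.

The elements with flag different from $j$ and with $c_k\in C_k$ for all $k$ form a finite bounded sublattice closed under $\Diamond$. Being finite, it is a model in the sense of Section 2.

Fixed points in this sublattice are reached by finite iteration from $\bot$ or $\top$. By induction on formulas, values computed in it agree with those computed in $L_n$. Hence every valid sequent with fewer than $n$ atoms holds in $L_n$ under every valuation.

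**A valid sequent fails.** Write $z_k(i)$ for the element with flag $\bot$, with $i$ in coordinate $k$, and with 0 elsewhere. Interpret $p_k$ as $z_k(\infty)$. Interpret $q_k$ as the element with flag $k$, with 1 in coordinate $k+1$, and with 0 elsewhere.

All these values are fixed by the diamonds, so starring does not change them. Direct calculation gives

$$h_k(z_k(i))=z_{k+1}(g(i)).$$

The finite approximants of $H$ are therefore $z_0(0),z_0(n),z_0(2n),\dots$. Their join $z_0(\omega)$ is a fixed point, so it is the value of $H$. But

$$\Diamond z_0(\omega)=z_0(\infty)\not\le z_0(\omega).$$

Thus the valid sequent $\Diamond H\vdash_\varepsilon H$ is not derivable in the extended system. ∎
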